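\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sone}{\mathcal{S}_1}
\newcommand{\pb}{\mathbb{P}^{(B)}}
\newcommand{\px}{\mathbb{P}^{(X)}}
\newcommand{\eb}{\mathbb{E}^{(B)}}
\newcommand{\ex}{\mathbb{E}^{(X)}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\xx}{\mathbf{x}}

\begin{document}

\title{Equivalence of eternal additive coalescents\\ by Poisson thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Basdevant's formula for the density of certain
eternal additive coalescents with respect to the standard one. It consists in
erasing finitely many jumps of a stable subordinator. The argument also shows
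that the density is almost surely positive, with no additional assumption.
\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification.} 60 J 25, 60 G 51, 60 G 55.

\section{Introduction}

In an additive coalescent, a unit mass is divided into clusters, and two
clusters of masses $x$ and $y$ merge at rate $x+y$. Evans and Pitman \cite{EP}
constructed this Markov process for infinitely many clusters. They also
obtained a version indexed by the whole real line, the standard additive
coalescent. Versions indexed by $\RR$ are called eternal. Aldous and Pitman
described the standard one by cutting the Brownian tree \cite{AP98}, and then
classified all of them \cite{AP00}.

Bertoin \cite{B00,B01} showed how to read eternal coalescents from excursions,
and Miermont \cite{M} developed this construction for L\'evy processes. Let
$X$ be a L\'evy process with no positive jumps, unbounded variation,
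nonnegative mean and jointly continuous densities. Let $\varepsilon_X$ be the
excursion of duration $1$ of the process $\sup_{u\le s}X_u-X_s$. For $t\ge0$,
write $F^X(t)$ for the ranked lengths of the intervals of $[0,1]$ on which
$$s\longmapsto\sup_{0\le u\le s}\big(tu-\varepsilon_X(u)\big)$$
is constant. In particular $F^X(0)=(1,0,\ldots)$. The time reversal
$(F^X(e^{-u}),u\in\RR)$ is an eternal additive coalescent, and it is the
standard one when $X$ is a Brownian motion $B$.

Let $\px$ and $\pb$ be the laws of $F^X$ and $F^B$, let $F$ be the canonical
process, and put $\mathcal F_t=\sigma(F(s),s\le t)$. We write $\Sone$ for the
set of nonnegative sequences with sum $1$. Zero terms of a sequence are always
omitted from products. Our aim is to give a simple proof of the following
result.

\begin{theo}[Basdevant \cite{Bas}]\label{main}
Let $X_s=B_s-\Gamma_s+cs$, where $\Gamma$ is a driftless subordinator
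independent of $B$ and $\EE(\Gamma_1)\le c<\infty$. Denote by $p_s$ and $q_s$
the continuous densities of $B_s$ and $X_s$. For $t\ge0$ and $\xx\in\Sone$,
set
$$\hh(t,\xx)=e^{tc}\,\frac{p_1(0)}{q_1(0)}
\prod_{i}\frac{q_{x_i}(-tx_i)}{p_{x_i}(-tx_i)}.$$
Then:
\begin{itemize}
\item for each $t\ge0$, the function $\hh(t,\cdot)$ is bounded on $\Sone$;
\item the process $(\hh(t,F(t)),t\ge0)$ is a martingale under $\pb$;
\item for each $t\ge0$, we have $d\px=\hh(t,F(t))\,d\pb$ on $\mathcal F_t$.
\end{itemize}
\end{theo}

The only earlier proof that we know is the one in \cite{Bas}. It starts from
Miermont's description of $F^X(t)$ by the jumps of a conditioned subordinator
$T$. The joint density of $n$ size-biased fragments is computed by induction
from the formulas of Perman, Pitman and Yor \cite{PPY}. Two small-time
estimates on $q_s/p_s$ then allow one to let $n\to\infty$ in the likelihood
ratio.

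We start from the same results of Miermont, but need neither the size-biased
fragments, nor the two estimates, nor the limit in $n$. The point is that
\emph{$T$ is obtained from a stable subordinator of index $1/2$ by erasing
jumps at the finite rate $t+c$.} Up to a constant, $\hh(t,\xx)$ is the
probability that none of the jumps $x_1,x_2,\ldots$ is erased.

Several ingredients are known. The inequality $q_z(-tz)\le p_z(0)$ appears, in
an equivalent form, as a step in the proof of Lemma 2.4 of \cite{Bas}. Our
Lemma \ref{thin} is an elementary case of the change of measure for Poisson
processes, which goes back to Skorokhod \cite{S}. Cutting a bridge at its
midpoint is a standard device. For $X=B$, our computation amounts to the
invariance of conditioned jumps under exponential tilting, for which see
Pitman \cite[Section 4]{P}. Our contribution is to compute the total rate of
erasure (Lemma \ref{mass}) and to deduce the theorem from it.

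In the next section, we state the results that we use and prove the theorem.
We then show that $\px$ and $\pb$ are always equivalent on $\mathcal F_t$.

\section{Proof of Theorem \ref{main}}

We keep the hypotheses of the theorem. They allow $\Gamma=0$ and $c=0$, so
whatever is proved for $X$ also holds for $B$. The Laplace exponent of
$\Gamma$ is denoted by $\phi$, and the laws of $F^X(t)$ and $F^B(t)$ by
$\px_t$ and $\pb_t$.

\subsection{Preliminaries}

Fix $t>0$. The L\'evy process $(X_s+ts,s\ge0)$ has positive mean and no
positive jumps, and its exponent is
$$\psi(\beta)=\ln\EE\big(e^{\beta(X_1+t)}\big)
=\frac{\beta^2}{2}+(t+c)\beta-\phi(\beta),\qquad\beta\ge0.$$
Let $T_a=\inf\{s\ge0:X_s+ts>a\}$, and let $J_a$ be the ranked sequence of the
jumps of $T$ on $[0,a]$. We use three published facts. The first is classical
fluctuation theory (see \cite[Theorem VII.1 and Corollary VII.3]{B96} and
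\cite[Lemma 9]{M}). The other two are the results of Miermont \cite{M} on
which \cite{Bas} also relies.

\begin{itemize}
\item[(a)] $T$ is a driftless subordinator with Laplace exponent $\psi^{-1}$
and L\'evy measure $z^{-1}q_z(-tz)\,dz$. For $a>0$, the density of $T_a$ is
$f_a(v)=\frac av\,q_v(a-tv)$, $v>0$.
\item[(b)] $\px_t$ is the law of $J_t$ given $T_t=1$.
\item[(c)] $(F^X(e^{-u}),u\in\RR)$ is a Markov process with the semigroup of
the additive coalescent, which does not depend on $X$.
\end{itemize}

As usual, conditioning on $T_a=v$ refers to the Markov bridge built from the
densities $f_a$, which is the weakly continuous version of the conditional law
(see \cite{CU}). It is convenient not to normalize, so we put
$Q_{a,v}=f_a(v)\,\PP(J_a\in\cdot\mid T_a=v)$. Thus
\begin{equation}\label{disint}
\PP(J_a\in d\xx,\;T_a\in dv)=Q_{a,v}(d\xx)\,dv.
\end{equation}
Given $T_t=1$, the midpoint $T_{t/2}$ has density
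$f_{t/2}(v)f_{t/2}(1-v)/f_t(1)$. Given also the midpoint, the two halves of
the path are independent bridges. This Markov property reads
\begin{equation}\label{half}
Q_{t,1}=\int_0^1Q_{t/2,v}*Q_{t/2,1-v}\;dv,
\end{equation}
where $\mu*\mu'$ is the image of $\mu\otimes\mu'$ under the map that gathers
the terms of two sequences into one ranked sequence.

A superscript $0$ indicates the same objects for the first passage process
$T^0$ of $B$, with no drift added. This is the stable subordinator with
Laplace exponent $\sqrt{2\lambda}$ and L\'evy measure
$$\Lambda(dz)=z^{-1}p_z(0)\,dz=(2\pi z^3)^{-1/2}\,dz.$$
Its measures $Q^0_{a,v}$ satisfy (\ref{disint}) and (\ref{half}) as well.

\subsection{Absolute continuity}

For $t\ge0$ and $z>0$, set $r(z)=q_z(-tz)/p_z(0)$. Conditioning on $\Gamma_z$
gives
$$r(z)=\EE\Big[\exp\Big(-\frac{(\Gamma_z-(t+c)z)^2}{2z}\Big)\Big]\in\;]0,1].$$
Hence the product $R(\xx)=\prod_ir(x_i)$ converges in $[0,1]$ for every
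nonnegative sequence $\xx$. Since $p_z(-tz)=e^{-t^2z/2}p_z(0)$, we have
\begin{equation}\label{hR}
\hh(t,\xx)=\frac{p_1(0)}{q_1(0)}\,e^{tc+t^2/2}\,R(\xx),\qquad\xx\in\Sone.
\end{equation}
This already shows that $\hh(t,\cdot)$ is bounded.

Now let $t>0$. By (a), the L\'evy measure of $T$ is $r\Lambda$. We compute the
mass that is lost in passing from $\Lambda$ to $r\Lambda$.

\begin{lemma}\label{mass}
We have $\displaystyle\int_0^\infty(1-r(z))\,\Lambda(dz)=t+c$.
\end{lemma}

\begin{proof}
Subtract the Laplace exponent of $T$ from that of $T^0$, both evaluated at
$\psi(\beta)$:
$$\int_0^\infty\big(1-e^{-\psi(\beta)z}\big)(1-r(z))\,\Lambda(dz)
=\sqrt{2\psi(\beta)}-\beta.$$
Let $\beta\to\infty$. As $\Gamma$ has no drift, $\phi(\beta)=o(\beta)$. So
$2\psi(\beta)=\beta^2+2(t+c)\beta+o(\beta)$, and the right-hand side tends to
$t+c$. Monotone convergence applies on the left.
\end{proof}

\begin{lemma}\label{thin}
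For every $a>0$ and every measurable function $g\ge0$,
$$\EE\big[g(J_a)\big]=e^{a(t+c)}\,\EE\big[g(J^0_a)R(J^0_a)\big].$$
\end{lemma}

\begin{proof}
The terms of $J^0_a$ form a Poisson process with intensity $a\Lambda$. Keep
each term $z$ with probability $r(z)$, independently, and erase the others.
By the marking theorem \cite[Chapter 5]{K}, the kept and erased terms form
independent Poisson processes with intensities $ar\Lambda$ and
$a(1-r)\Lambda$. So the ranked sequence $K$ of kept terms has the law of
$J_a$, and it is independent of the number $N$ of erased terms. By Lemma
\ref{mass}, $N$ is a Poisson variable with mean $a(t+c)$. Finally,
$\PP(N=0\mid J^0_a)=R(J^0_a)$, and $K=J^0_a$ on $\{N=0\}$. Therefore
\[
\EE\big[g(J^0_a)R(J^0_a)\big]=\EE\big[g(K)\mathbf 1_{\{N=0\}}\big]
=e^{-a(t+c)}\,\EE\big[g(J_a)\big].\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
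Both subordinators are the sums of their jumps. So Lemma \ref{thin} and the
uniqueness of the disintegration (\ref{disint}) give
$$Q_{t/2,v}=e^{t(t+c)/2}\,R\,Q^0_{t/2,v}\qquad\mbox{for almost every }v>0.$$
We substitute this in (\ref{half}), where the exceptional values of $v$ do not
contribute. Because $R$ is a product, $(R\mu)*(R\mu')=R\,(\mu*\mu')$, and so
$Q_{t,1}=e^{t(t+c)}R\,Q^0_{t,1}$. By (b), and since $f_t(1)=tq_1(0)$, this
says that
$$t\,q_1(0)\,\px_t=e^{t(t+c)}\,R\,Q^0_{t,1}.$$
The measure $Q^0_{t,1}$ is carried by $\Sone$, by (\ref{disint}) and
(\ref{half}). In the case $X=B$, we have $c=0$ and $R=e^{-t^2/2}$ on $\Sone$,
so the same identity becomes
\begin{equation}\label{brown}
t\,p_1(0)\,\pb_t=e^{t^2/2}\,Q^0_{t,1}.
\end{equation}
Comparing the last two displays with (\ref{hR}), we obtain
$\px_t=\hh(t,\cdot)\,\pb_t$.

We pass to paths by time reversal, as in \cite{Bas}. Let $A\in\mathcal F_t$.
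By (c), under either law and given $F(t)$, the process $(F(te^{-u}),u\ge0)$ is
an additive coalescent started from $F(t)$. Moreover $F(0)=(1,0,\ldots)$. So
the conditional probability of $A$ given $F(t)$ is $g_A(F(t))$, with the same
function $g_A$ for both laws. Hence
$$\px(A)=\ex\big[g_A(F(t))\big]=\eb\big[g_A(F(t))\,\hh(t,F(t))\big]
=\eb\big[\mathbf 1_A\,\hh(t,F(t))\big].$$
The two ends are also equal for $t=0$, since $\hh(0,F(0))=1$. This is the
third assertion. For $s\le t$ and $A\in\mathcal F_s$, it shows that
$\eb[\mathbf 1_A\hh(t,F(t))]$ and $\eb[\mathbf 1_A\hh(s,F(s))]$ both equal
$\px(A)$, which is the martingale property.
\end{proof}

\subsection{Equivalence}

Proposition 2.6 of \cite{Bas} states that the density is almost surely
positive when $\phi(\beta)=o(\beta^{1-\delta})$ as $\beta\to\infty$, for some
$\delta>0$. Lemma \ref{mass} shows that this condition can be dropped.

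\begin{prop}
Under the hypotheses of Theorem \ref{main}, the laws $\px$ and $\pb$ are
equivalent on $\mathcal F_t$ for every $t\ge0$.
\end{prop}

\begin{proof}
We may assume that $t>0$. By Lemma \ref{mass}, the sum of $1-r(z)$ over the
terms $z$ of $J^0_{t/2}$ has mean $t(t+c)/2$, so it is almost surely finite.
As $r>0$, it follows that $R(J^0_{t/2})>0$ almost surely. By (\ref{disint}),
$Q^0_{t/2,v}(R=0)=0$ for almost every $v$, and (\ref{half}) then gives
$Q^0_{t,1}(R=0)=0$. In view of (\ref{hR}) and (\ref{brown}), the density
$\hh(t,F(t))$ is positive $\pb$-almost surely.
\end{proof}

\end{document}
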